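\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Def}{\mathcal{D}}
\newcommand{\PH}{\mathcal{P}}
\newcommand{\QH}{\mathcal{Q}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\cv}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\DeclareMathOperator{\Div}{div}

\title{A pathwise proof of weak--strong uniqueness\\
for stochastic incompressible flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

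\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the weak--strong uniqueness theorem of
Chaudhary and Koley for \emph{dissipative measure-valued martingale
solutions} of the incompressible Euler equations with nonlinear
\emph{multiplicative} noise. The measure-valued solution is compared with
finitely many Fourier modes of the strong solution, and the resulting
martingale terms are discarded by the gambler's ruin estimate. The proof
needs no infinite-dimensional It\^o calculus and no moment bounds, and it
applies to every $C^1$ strong solution. The same argument gives their
uniqueness criterion for the stochastic Navier--Stokes system.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the stochastically forced \emph{incompressible Euler
system} for a velocity $u$ and a pressure $p$,
\begin{equation}\label{euler}
\begin{cases}
\D u+[\Div(u\otimes u)+\nabla p]\D t=\sum_{k\ge1}G_k(u)\D W_k
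   &\text{in }(0,T)\times\T,\\
\Div u=0&\text{in }(0,T)\times\T,\\
u(0)=u_0&\text{in }\T,
\end{cases}
\end{equation}
where the $W_k$ are independent Brownian motions and the coefficients
$G_k$ are Lipschitz.

Without noise, DiPerna \& Majda \cite{DM} constructed global
measure-valued solutions. Brenier, De Lellis \& Sz\'ekelyhidi \cite{BDS}
showed by a relative energy argument that the admissible ones agree with a
classical solution for as long as it exists; see also the survey \cite{W}.
With noise, local strong solutions are due to Glatt-Holtz \& Vicol
\cite{GV}, and a stochastic relative energy inequality was developed for
compressible fluids by Breit, Feireisl \& Hofmanov\'a \cite{BFH}.
Weak--strong uniqueness for the Euler system with additive noise was proved
by Breit \& Moyo \cite{BM} and by Hofmanov\'a, Zhu \& Zhu \cite{HZZ}.
For nonlinear multiplicative noise it is the main theorem of Chaudhary \&
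Koley \cite[Theorem 2.18]{CK}. A compressible counterpart appears in
\cite{HKS}, and an application to spectral schemes in \cite{C}. More
recently, Gess \& Lasarzik \cite{GL} have treated energy-variational
solutions with additive and transport noise.

Our first aim is a simpler proof of the theorem of Chaudhary and Koley.
The difficulty is to pair the strong solution $U$ with the mean $v$ of the
measure-valued solution, whose martingale part takes values in $H^{-1}$
and is not given as a stochastic integral. In \cite{CK} this is done by an
infinite-dimensional It\^o product formula. Its proof mollifies $v$ and
then passes to the limit in the stochastic integrals and in a
tensor-valued cross variation. From it one derives a relative energy
inequality for a class of test processes with moment bounds, stops the
inequality, takes expectations, and applies Gronwall's lemma.

We avoid that product formula by applying Gronwall's lemma \emph{before}
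removing the regularization. Let $U_n$ be the $n$th Fej\'er mean of $U$.
The pairing of $v$ with $U_n$ is a finite sum of products of real
semimartingales. The ordinary product rule therefore shows that the
relative energy $F_n$ with respect to $U_n$ satisfies
\[
0\le F_n(t)\le\eta_n+a\int_0^tF_n\D s+N_n(t),\qquad\eta_n\to0,
\]
for some continuous local martingale $N_n$. We neither estimate $N_n$ nor
show that it converges. Since $F_n\ge0$, a discounted version of $N_n$
stays above $-\eta_n$, and a martingale that cannot fall far is unlikely to
rise far. This forces $F_n$ to be small. Moreover, $a$ and $\eta_n$ may
depend on $\omega$ in an arbitrary way, so all estimates are made for one
path at a time, with no localization and no moment conditions.

The relative energy and the treatment of the convective term are those of
\cite{BDS,W}, and identity \eqref{square} is from \cite{CK}. Inserting a
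mollified solution into the relative energy is also a known device; see
\cite{GJS} for a stochastic example. The use of positivity to control the
martingale is the idea behind Scheutzow's stochastic Gronwall lemma
\cite{S}, which builds on an inequality of Burkholder \cite{B}; versions
with tail estimates are in \cite{AV,G}. What we add is a pathwise form of
this idea for sequences, Lemma~\ref{gronwall}, and the observation that it
makes the infinite-dimensional calculus unnecessary.

Our second aim is to recover, by the same computation, the criterion of
Prodi--Serrin type in \cite[Theorem 2.19]{CK} for the Navier--Stokes system
\begin{equation}\label{ns}
\D u+[\Div(u\otimes u)+\nabla p]\D t=\Delta u\D t+\sum_{k\ge1}G_k(u)\D W_k,
\qquad\Div u=0.
\end{equation}
For other conditional uniqueness results for such systems we refer to
\cite{A,GK}. The existence theorem of \cite{CK} is a separate result,
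which we neither use nor reprove.

Section~\ref{frame} contains the definitions and the statements.
Section~\ref{secE} treats the Euler system, and Section~\ref{secNS} the
Navier--Stokes system.

\section{Technical Framework and Main Results}\label{frame}

\subsection{Analytic framework}

The torus has volume one. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the
inner product and norm of $L^2(\T)$, and use the Euclidean norm on
matrices. The subscript ``div'' marks spaces of solenoidal fields,
$\PH$ is the orthogonal projection onto $L^2_\dv$, and $\QH=I-\PH$.

Let $K_n$ be convolution with the product of three one-dimensional Fej\'er
kernels of order $n$. This kernel is an even, nonnegative trigonometric
polynomial of integral one. Hence $K_n$ is self-adjoint, has finite rank,
commutes with derivatives and with $\PH$, and is a contraction on $L^q$ for
$1\le q\le\infty$. By Fej\'er's theorem, $K_n\to I$ strongly on $C(\T)$ and
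on $L^q$ for $q<\infty$.

\subsection{Stochastic framework}

We fix a stochastic basis $(\Omega,\mathbb F,(\mathbb F_t),\p)$ satisfying
the usual conditions, with independent $(\mathbb F_t)$-Brownian motions
$W_k$. All solutions below refer to this basis and these Brownian motions.
As in \cite{CK}, the functions $G_k:\R^3\to\R^3$ satisfy
\begin{equation}\label{G}
\sum_k|G_k(\xi)|^2\le D_0(1+|\xi|^2),\qquad
\sum_k|G_k(\xi)-G_k(\zeta)|^2\le D_1|\xi-\zeta|^2.
\end{equation}
From stochastic analysis we use optional stopping for bounded martingales
and two rules for \emph{real} continuous semimartingales
\cite[Chapter IV]{RY}:
\begin{equation}\label{ito}
\begin{gathered}
\D(XY)=X\D Y+Y\D X+\D\cv XY,\\
\cv{X}{\textstyle\sum_k\int h_k\D W_k}=\sum_k\int h_k\D\cv X{W_k}.
\end{gathered}
\end{equation}
Here $\cv\cdot\cdot$ is the cross variation, and the $h_k$ are
progressively measurable with $\sum_k\int_0^Th_k^2\D t<\infty$ a.s.

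\subsection{Stochastic Euler and Navier--Stokes equations}

\begin{Definition}[Local strong solution]\label{strong}
A local strong solution of \eqref{euler} is a pair $(U,\tau)$, where
$\tau\in(0,T]$ is a stopping time and $U$ is an adapted process with paths
in $C([0,T];C^1_\dv)$, such that for $\varphi\in C^\infty_\dv$
\begin{equation}\label{Ueq}
(U(t),\varphi)=(u_0,\varphi)+\int_0^{t\wedge\tau}(U\otimes U,\nabla\varphi)\D s
+\sum_k\int_0^{t\wedge\tau}(G_k(U),\varphi)\D W_k .
\end{equation}
\end{Definition}

The maximal strong pathwise solution $(\bar u,(\tau_L)_{L\in\mathbb N},
\mathfrak t)$ of \cite{CK,GV} is continuous in $W^{m,p}\subset C^1$,
$m>1+3/p$, up to each $\tau_L$. Thus
$(\bar u(\cdot\wedge\tau_L),\tau_L\wedge T)$ is a local strong solution for
every $L$.

\begin{Definition}[Finite energy weak solution]\label{weak}
A finite energy weak solution of \eqref{ns} is an adapted process $u$ with
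paths in $C_w([0,T];L^2_\dv)\cap L^2(0,T;H^1)$ which satisfies \eqref{ns}
when tested with any $\varphi\in C^\infty_\dv$, and for which a.s., for
a.e.\ $t$,
\[
\tfrac12\|u(t)\|^2+\int_0^t\|\nabla u\|^2\D s\le\tfrac12\|u(0)\|^2
+\frac12\sum_k\int_0^t\|\PH G_k(u)\|^2\D s+\sum_k\int_0^t(G_k(u),u)\D W_k.
\]
\end{Definition}

This class contains the solutions of \cite[Definition 2.10]{CK}: let the
test function in the energy inequality there approach
$\mathbf 1_{[0,t]}$.

\subsection{Measure-valued martingale solutions}

Given a random Young measure $\V=(\V_{t,x})$ on $\R^3$ and a random
function $\Def=\Def(t)\ge0$, define the mean velocity, the mean noise
coefficients and the energy by
\[
v=\langle\V;\xi\rangle,\qquad g_k=\langle\V;G_k(\xi)\rangle,\qquad
E=\frac12\int_{\T}\langle\V;|\xi|^2\rangle\D x+\Def .
\]
We write $E(t+)$ and $E(t-)$ for the limits, as $h\downarrow0$, of the
averages of $E$ over $(t,t+h)$ and $(t-h,t)$, and set
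$E(0-)=\frac12\|u_0\|^2$.

\begin{Definition}[Dissipative measure-valued martingale solution]\label{mv}
We call $(\V,\Def)$ a dissipative measure-valued martingale solution of
\eqref{euler} with initial value $\delta_{u_0}$ if there are random defect
measures $\mu_C,\mu_D\in L^\infty_{w*}(0,T;\mathcal M(\T))$, matrix-valued
and scalar respectively, such that the following hold almost surely.
\begin{enumerate}[(a)]
\item $E\in L^1(0,T)$, and $v$ is adapted with paths in
$C_w([0,T];L^2_\dv)$.
\item For each $\varphi\in C^\infty_\dv$ there is a continuous local
martingale $M^\varphi$, starting at zero, such that for all $t$
\[
(v(t),\varphi)=(u_0,\varphi)+\int_0^t\Big[(\langle\V;\xi\otimes\xi\rangle,
\nabla\varphi)+\int_{\T}\nabla\varphi:\D\mu_C\Big]\D s+M^\varphi(t).
\]
\item $\cv{M^\varphi}{W_k}(t)=\int_0^t(g_k,\varphi)\D s$ for all $k$ and $t$.
\item There is a continuous local martingale $M^E$ such that for all
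$0\le s<t<T$
\begin{align*}
E(t+)\le E(s-)&+\frac12\int_s^t\sum_k\Big[\int_{\T}\langle\V;|G_k|^2\rangle\D x
-\|\QH g_k\|^2\Big]\D r\\
&+\frac12\int_s^t\mu_D(\T)\D r+M^E(t)-M^E(s).
\end{align*}
\item For some $C<\infty$ and all $t$,
$\int_0^t(|\mu_C|+|\mu_D|)(\T)\D s\le C\int_0^t\Def\D s$.
\end{enumerate}
\end{Definition}

\begin{Remark}
Every solution in the sense of \cite[Definition 2.15]{CK} with
$\V_{0,x}=\delta_{u_0(x)}$ satisfies Definition~\ref{mv}. Items (a), (b),
(d), (e) are its items (d), (f), (g), (h) without the moment conditions;
the integrals there presuppose $E\in L^1$. The term $\QH g_k$ is printed
there with $|G_k|$ in place of $G_k$, but $\QH$ acts on vector fields, and
$\QH g_k$ is what the proofs in \cite{CK} use. Item (i) of that definition
prescribes the tensor cross variation of the $H^{-1}$-valued martingale
with every regular It\^o process $h$. For $h=W_k\psi$, with
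$\psi\in C^\infty_\dv$ and $\|\psi\|=1$, the prescribed value is
$(\int_0^t\PH g_k\D s)\otimes\psi$. Pairing it with $\varphi\otimes\psi$
gives (c).
\end{Remark}

\begin{Remark}\label{conv}
The pair $(\V_t,\Def(t))$ is determined only for a.e.\ $t$, so its value at
a given time $t<T$, such as a stopping time, requires a convention. As in
\cite[Section 4.1]{CK}, the energy at such a time is taken to be $E(t+)$.
Thus $(\V_t,\Def(t))$ denotes any pair with mean $v(t)$ and energy
$E(t+)$. By Lebesgue's differentiation theorem, the original pair
qualifies for a.e.\ $t$.
\end{Remark}

\subsection{Statements of main results}

\begin{Theorem}[Weak--strong uniqueness for the Euler system]\label{main}
Assume \eqref{G}. Let $(\V,\Def)$ be a dissipative measure-valued
martingale solution and $(U,\tau)$ a local strong solution of
\eqref{euler}, with the same $u_0$. Then almost surely, for all
$t\in[0,T)$,
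\[
\Def(t\wedge\tau)=0\qquad\text{and}\qquad
\V_{t\wedge\tau,x}=\delta_{U(t\wedge\tau,x)}\quad\text{for a.e. }x\in\T.
\]
In particular, this holds for the maximal strong pathwise solution with
$\tau=\tau_L\wedge T$, for every $L\in\mathbb N$.
\end{Theorem}

\begin{Theorem}[Weak--strong uniqueness for the Navier--Stokes system]
\label{mainNS}
Assume \eqref{G}. Let $u$ and $U$ be finite energy weak solutions of
\eqref{ns} with $u(0)=U(0)$. Suppose that for some $q\in(3,\infty)$ we have
$U\in L^\infty(0,T;L^q)$ almost surely. Then almost surely $u(t)=U(t)$ for
all $t\in[0,T]$.
\end{Theorem}

These statements contain Theorems 2.18 and 2.19 of \cite{CK}. The latter
assumes that $\sup_t\|U(t)\|_{L^q}$ has finite expectation.

\section{Weak--Strong Uniqueness for the Euler System}\label{secE}

We first show that martingale terms can be ignored in Gronwall's lemma.
The exceptional set below depends only on the martingales. The other data
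are chosen after $\omega$ and need not be adapted, or even measurable in
$\omega$.

\begin{Lemma}[Pathwise Gronwall lemma]\label{gronwall}
Let $N_n$, $n\ge1$, be real continuous local martingales on $[0,T]$
starting at zero. Almost every $\omega$ has the following property. If
$\tau\in(0,T]$, $a\ge0$, $\eta_n\to0$, and $f_n\in L^1(0,\tau)$ satisfy
\begin{equation}\label{hyp}
0\le f_n(t)\le\eta_n+a\int_0^tf_n\D s+N_n(t,\omega)
\quad\text{for a.e. }t\in(0,\tau),
\end{equation}
then $\liminf_n\|f_n\|_{L^\infty(0,\tau)}=0$.
\end{Lemma}

\begin{proof}
For positive rationals $a,b,\delta$, consider the continuous local
martingale
\[
Z_n^a(t)=\int_0^te^{-as}\D N_n=e^{-at}N_n(t)+a\int_0^te^{-as}N_n(s)\D s
\]
and the event $B_n(a,b,\delta)$ that it reaches $b$ by time $T$ without
first reaching $-\delta$. Stopped on leaving $(-\delta,b)$, it is a bounded
martingale of mean zero, so $\p(B_n(a,b,\delta))\le\delta/b$. By Fatou's
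lemma,
\[
\mathcal N=\bigcup_{a,b}\ \bigcap_\delta\ \liminf_nB_n(a,b,\delta)
\]
is a null set.

Suppose that \eqref{hyp} holds at $\omega$ and the conclusion fails. Since
$f_n\ge0$, we may increase $a$ to a positive rational. The function
$y=\int_0^\cdot f_n$ satisfies $(e^{-at}y)'\le e^{-at}(\eta_n+N_n)$.
Integrating this and substituting in \eqref{hyp} gives
\[
0\le e^{-at}f_n(t)\le\eta_n+Z^a_n(t)\quad\text{for a.e. }t\in(0,\tau).
\]
By continuity of $Z_n^a$,
\[
\min_{[0,\tau]}Z^a_n\ge-\eta_n,\qquad
\max_{[0,\tau]}Z^a_n\ge e^{-aT}\|f_n\|_{L^\infty(0,\tau)}-\eta_n .
\]
Choose a rational $b$ with $0<b<e^{-aT}\liminf_n\|f_n\|_{L^\infty(0,\tau)}$.
For each $\delta$ we then have $\omega\in B_n(a,b,\delta)$ for all large
$n$. Hence $\omega\in\mathcal N$.
\end{proof}

\subsection{Relative energy on finitely many modes}

In the setting of Theorem~\ref{main}, put $U_n=K_nU$ and
\begin{equation}\label{Fn}
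F_n=\frac12\int_{\T}\langle\V;|\xi-U_n|^2\rangle\D x+\Def
=E-(v,U_n)+\tfrac12\|U_n\|^2 .
\end{equation}
The failure of $U_n$ to solve \eqref{euler} is measured by
\[
R_n=K_n(U\otimes U)-U_n\otimes U_n,\qquad
\rho_n=\sum_k\|G_k(U_n)-K_nG_k(U)\|^2 .
\]
We have $\rho_n\le2D_1\|U_n-U\|^2+2\sum_k\|(I-K_n)G_k(U)\|^2$. So \eqref{G}
and dominated convergence in $(k,t)$ give
\begin{equation}\label{rho}
\int_0^T\rho_n\D t\to0\quad\text{for every path }U\in L^2((0,T)\times\T).
\end{equation}

\begin{Proposition}\label{rel}
For each $n$ there is a continuous local martingale $N_n$, starting at
zero, such that almost surely, for a.e.\ $t\in(0,\tau)$,
\begin{equation}\label{relineq}
\begin{aligned}
F_n(t)\le{}&\tfrac12\|u_0-K_nu_0\|^2+\int_0^t(I_n+2D_1F_n+\rho_n)\D s\\
&+\int_0^t\Big[\tfrac12\mu_D(\T)-\int_{\T}\nabla U_n:\D\mu_C\Big]\D s+N_n(t),
\end{aligned}
\end{equation}
where
\[
I_n=(v-U_n,\Div R_n)
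-\big(\langle\V;(\xi-U_n)\otimes(\xi-U_n)\rangle,\nabla U_n\big).
\]
\end{Proposition}

\begin{proof}
\textbf{Step 1: the product rule.}
Let $(\varphi_j)$ be an orthonormal basis of the finite-dimensional space
$K_nL^2_\dv\subset C^\infty_\dv$. Set $X_j=(v,\varphi_j)$,
$Y_j=(U_n,\varphi_j)$, and
\[
\beta=\Div K_n(U\otimes U),\qquad\gamma_k=K_nG_k(U).
\]
By (a) and (b), $X_j-M^{\varphi_j}$ is adapted and absolutely continuous,
so $X_j$ is a continuous semimartingale. By \eqref{Ueq} with the test
function $K_n\varphi_j$, so is $Y_j$, and on $[0,\tau]$
\[
\D Y_j=-(\beta,\varphi_j)\D t+\sum_k(\gamma_k,\varphi_j)\D W_k .
\]
The fields $U_n$, $\PH\beta$ and $\PH\gamma_k$ lie in the span of the
$\varphi_j$. Hence \eqref{ito} and (c) give, on $[0,\tau]$,
\[
\sum_j\D\cv{X_j}{Y_j}=\sum_k(g_k,\PH\gamma_k)\D t,\qquad
\sum_j\D\cv{Y_j}{Y_j}=\sum_k\|\PH\gamma_k\|^2\D t .
\]
The series converge absolutely in $L^1(0,\tau)$ by \eqref{G} and (a).

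Apply the product rule to the finite sum
$\frac12\|U_n\|^2-(v,U_n)=\sum_j(\frac12Y_j^2-X_jY_j)$ and add (d) with
$s=0$. Let $N_n$ be the sum of $M^E-M^E(0)$ and all the stochastic
integrals that appear. Since $E(t+)=E(t)$ for a.e.\ $t$, we obtain
\eqref{relineq} with $I_n+2D_1F_n+\rho_n$ replaced by $A+\frac12\sum_kJ_k$,
where
\begin{align*}
A&=(v-U_n,\beta)-(\langle\V;\xi\otimes\xi\rangle,\nabla U_n),\\
J_k&=\int_{\T}\langle\V;|G_k|^2\rangle\D x-\|\QH g_k\|^2
-2(g_k,\PH\gamma_k)+\|\PH\gamma_k\|^2 .
\end{align*}

\textbf{Step 2: convection.}
Since $\Div v=0$, we have $(U_n,v\cdot\nabla U_n)=0$. Expanding the tensor
product therefore gives
\[
\big(\langle\V;(\xi-U_n)\otimes(\xi-U_n)\rangle,\nabla U_n\big)
=(\langle\V;\xi\otimes\xi\rangle,\nabla U_n)-(v-U_n,U_n\cdot\nabla U_n).
\]
As $\beta-U_n\cdot\nabla U_n=\Div R_n$, this shows that $A=I_n$.

\textbf{Step 3: noise.}
Since $\PH$ and $\QH$ are complementary orthogonal projections,
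\begin{equation}\label{square}
J_k=\int_{\T}\langle\V;|G_k(\xi)-\gamma_k|^2\rangle\D x-\|\QH(g_k-\gamma_k)\|^2 .
\end{equation}
Drop the last term, and add and subtract $G_k(U_n)$ in the first. By
\eqref{G},
\[
\frac12\sum_kJ_k\le D_1\int_{\T}\langle\V;|\xi-U_n|^2\rangle\D x+\rho_n
\le2D_1F_n+\rho_n.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Fix $\omega$ outside the null sets of the definitions, of
Proposition~\ref{rel} for all $n$, and of Lemma~\ref{gronwall} for the
sequence $(N_n)$. The rest of the proof is deterministic.

Let $\lambda=\sup_t\|\nabla U(t)\|_{L^\infty}<\infty$, so that
$|\nabla U_n|\le\lambda$. Jensen's inequality gives
$\|v-U_n\|^2\le2F_n$, whence
\[
I_n\le(1+2\lambda)F_n+\tfrac12\|\Div R_n\|^2 .
\]
By (e) and $\Def\le F_n$, the defect terms in \eqref{relineq} are at most
$C(1+\lambda)\int_0^tF_n\D s$. Thus $f_n=F_n$ satisfies \eqref{hyp} with
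\[
a=1+2\lambda+2D_1+C(1+\lambda),\qquad
\eta_n=\tfrac12\|u_0-K_nu_0\|^2
+\int_0^\tau\big(\tfrac12\|\Div R_n\|^2+\rho_n\big)\D t .
\]
For each $t$ we have $U_n(t)\to U(t)$ in $C^1$. Hence
$\Div R_n=K_n(U\cdot\nabla U)-U_n\cdot\nabla U_n$ tends to zero uniformly
in $x$, and it is bounded by $2\lambda\sup|U|$. Dominated convergence and
\eqref{rho} show that $\eta_n\to0$. Lemma~\ref{gronwall} now yields
$\liminf_n\|F_n\|_{L^\infty(0,\tau)}=0$.

Define $F$ by \eqref{Fn} with $U$ in place of $U_n$. Then
$0\le F\le2F_n+\|U-U_n\|^2$, and so $\int_0^\tau F\D t=0$. This means that
$\Def(t)=0$ and $\V_{t,x}=\delta_{U(t,x)}$ for a.e.\ $t<\tau$ and a.e.\ $x$.

It remains to treat the exceptional times, including $\tau$ itself. Weak
continuity gives $v=U$ on all of $[0,\tau]$. Since $E=\frac12\|U\|^2$ a.e.\
on $(0,\tau)$ and $U$ is continuous, $E(t\pm)=\frac12\|U(t)\|^2$ for all
$t<\tau$. If $\tau<T$, take $t=\tau$ in (d) and let $s\uparrow\tau$ to get
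$E(\tau+)\le\frac12\|U(\tau)\|^2$. Hence, for every $t\le\tau$ with $t<T$,
the pair of Remark~\ref{conv} satisfies
\[
\frac12\int_{\T}\langle\V_{t,x};|\xi-U(t,x)|^2\rangle\D x+\Def(t)
=E(t+)-\tfrac12\|U(t)\|^2\le0 .
\]
Both terms on the left are nonnegative, so both vanish.\qed

\section{Weak--Strong Uniqueness for the Navier--Stokes System}\label{secNS}

Here the bound on $\nabla U$ is replaced by the following consequence of
the H\"older and Sobolev inequalities, valid for $3<q<\infty$:
\begin{equation}\label{sob}
\big\||z|\,|w|\big\|\le\|z\|_{L^q}\|w\|_{L^{2q/(q-2)}}
\le c_q\|z\|_{L^q}\|w\|^{1-3/q}\|w\|_{H^1}^{3/q}.
\end{equation}

\subsection{Proof of Theorem~\ref{mainNS}}

Keep the notation $U_n$, $R_n$, $\rho_n$, and put $u_0=u(0)$,
$w_n=u-U_n$ and $F_n=\frac12\|w_n\|^2$. The proof of Proposition~\ref{rel}
uses no spatial regularity of $U$ beyond $U\in L^\infty(0,T;L^2_\dv)$. We
repeat it with $\tau=T$, $\V=\delta_u$ and all defects equal to zero.
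Viscosity adds three drift terms, which come from the energy inequality,
the equation for $u$ and the equation for $U_n$, respectively:
\[
-\|\nabla u\|^2+(\nabla u,\nabla U_n)+(U_n-u,\Delta U_n)=-\|\nabla w_n\|^2 .
\]
Thus there are continuous local martingales $N_n$, starting at zero, such
that a.s., for a.e.\ $t$,
\[
F_n(t)\le\tfrac12\|u_0-K_nu_0\|^2
+\int_0^t\big(I_n-\|\nabla w_n\|^2+2D_1F_n+\rho_n\big)\D s+N_n(t).
\]

Fix $\omega$ as before. Integration by parts gives
$I_n=-(\nabla w_n,R_n)+(w_n\cdot\nabla w_n,U_n)$. By Young's inequality,
\eqref{sob} and $\|U_n\|_{L^q}\le\|U\|_{L^q}$,
\[
I_n-\|\nabla w_n\|^2\le\|R_n\|^2+\big\||U_n|\,|w_n|\big\|^2
-\tfrac12\|\nabla w_n\|^2\le\|R_n\|^2+cF_n,
\]
where $c$ depends only on $q$ and $\|U(\omega)\|_{L^\infty(0,T;L^q)}$.
Hence \eqref{hyp} holds with
\[
a=c+2D_1,\qquad
\eta_n=\tfrac12\|u_0-K_nu_0\|^2+\int_0^T(\|R_n\|^2+\rho_n)\D t .
\]
Taking $z=w=U$ in \eqref{sob} shows that $U\in L^4((0,T)\times\T)$.
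Therefore $U_n\to U$ in $L^4$ and $R_n\to0$ in $L^2((0,T)\times\T)$.
Together with \eqref{rho}, this gives $\eta_n\to0$.

By Lemma~\ref{gronwall}, a subsequence of $U_n$ converges to $u$ in
$L^\infty(0,T;L^2)$. So $u(t)=U(t)$ for a.e.\ $t$, and by weak continuity
for all $t\in[0,T]$.\qed

\end{document}
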